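\documentclass[reqno,centertags,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ol}{\overline}
\newcommand{\veps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dav}{d_{\mathrm{av}}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calM}{\mathcal{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
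\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Exact diffraction managed solitons]{Exact diffraction managed solitons: Existence, stability, and a sharp threshold for the average diffraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the diffraction managed discrete nonlinear Schr\"odinger equation itself, without averaging, has localized solutions which are exactly periodic up to a phase, and we find the sharp condition for this. If the diffraction has period $L$ and average $\dav$, such solitons exist whenever $|\dav|L<\pi/2$, for every locally integrable profile and every Floquet multiplier outside the linear spectrum. The same proof yields Floquet solitons throughout every spectral gap of a periodically driven lattice in any dimension.

For the Kerr nonlinearity, $\dav\neq0$, and a generic profile we prove the converse, for solutions of arbitrary size: no soliton has its multiplier in the linear spectrum, no breather travels, and for $|\dav|L\ge\pi/2$ there are no breathers at all. Finally, for strong diffraction management we construct spectrally stable exact solitons of any prescribed power above the threshold of the averaged problem, and show that they approach its ground states.
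\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

We ask when the diffraction managed discrete nonlinear Schr\"odinger equation
\begin{equation}\label{eq:NLS}
 i\partial_t u=-d(t)\Delta u-P(u),\qquad d(t)=\dav+d_0(t),
\end{equation}
on $l^2(\Z)$ has localized solutions which return exactly to their initial shape. Here $\Delta$ is the nearest neighbor Laplacian, $\dav\in\R$ is the average diffraction, and the \emph{profile} $d_0$ is real, locally integrable, $L$-periodic, and of mean zero. The main example of a nonlinearity is the Kerr nonlinearity $P(z)=|z|^2z$. Equation \eqref{eq:NLS} describes the zigzag waveguide arrays introduced in \cite{ESMA}.

Most rigorous work concerns an autonomous approximation of \eqref{eq:NLS}, the averaged equation of Ablowitz and Musslimani \cite{AM}. Its ground states were constructed in \cite{Moeser,Pan05,Stan,HL} and, for general nonlinearities and profiles, by Choi, Hundertmark, and Lee \cite{CHL}. They give approximate solutions of \eqref{eq:NLS} on finite time intervals \cite{Moeser}, which leaves open whether the pulse eventually radiates away. For \eqref{eq:NLS} itself, the existence results known to us are those of Panayotaros \cite{Pan08,PanRapid} and of Panayotaros and Pelinovsky \cite{PP}. Like the breathers of MacKay and Aubry \cite{MA}, their solutions are continued from the limit of uncoupled sites, and the modulation has to be weak.

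\begin{definition}\label{def:soliton}
A \emph{symmetry} is a map $(gf)(x)=\zeta f(\pm x-p)$ with $|\zeta|=1$ and $p\in\Z$. A \emph{breather} is a solution $u\ne0$ of \eqref{eq:NLS} with $\sum_x x^2|u(0,x)|^2<\infty$ such that
\begin{equation}\label{eq:breather}
 u(t+kL)=g\,u(t)\quad\text{for all }t
\end{equation}
for some $k\in\N$ and some symmetry $g$. Its \emph{order} is the least $k$ for which there is such a $g$. If $u(t+L)=\zeta u(t)$, the breather is called an \emph{exact soliton} with \emph{multiplier} $\zeta$.
\end{definition}

We write $P(z)=V'(|z|)z/|z|$ and use the assumptions of \cite{CHL}, with additional regularity so that the flow can be linearized.
\begin{itemize}
\item[\textbf{A1})] $V\in C^2([0,\infty))$ is real, $V(0)=0$, and $|V'(a)|\lesssim a^{\gamma_1-1}+a^{\gamma_2-1}$ for some $2<\gamma_1\le\gamma_2<\infty$.
\item[\textbf{A2})] $V'(a)a\ge\gamma_0V(a)$ for some $\gamma_0>2$ and all $a>0$.
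\item[\textbf{A3})] $V(a_0)>0$ for some $a_0>0$.
\end{itemize}
Under A1, equation \eqref{eq:NLS} has a global $C^1$ flow on $l^2(\Z)$ which conserves the power $\|u\|_2^2$ and commutes with all symmetries.

Let $T_r=e^{ir\Delta}$ and $\beta=L\dav$. The linear evolution over one period is $T_\beta$, with spectrum
\[
 \Sigma=\{e^{-i\beta E}:\,0\le E\le4\}.
\]
This arc leaves a gap in the unit circle if and only if $|\dav|L<\pi/2$. Our first result fills the gap with solitons.

\begin{theorem}[Existence]\label{thm:existence}
Assume A1--A3 and $V\ge0$. For every profile $d_0$, every $\dav\in\R$, and every $\zeta\notin\Sigma$ with $|\zeta|=1$, equation \eqref{eq:NLS} has an exact soliton with multiplier $\zeta$. It decays exponentially in $x$.
\end{theorem}

This is a special case of Theorem \ref{thm:gap}, which holds for general periodically driven lattices in any dimension.

What happens for $\zeta\in\Sigma$ can be guessed as follows. The core of the pulse acts as a source which is in resonance with a plane wave. The emitted wave has a complex amplitude, and only the real parameter $\arg\zeta$ is available to make it vanish. So there should be no soliton, unless the profile is special. Special profiles do occur: for $d_0=0$ the usual discrete solitons are exact solitons for every $L$. Our main result confirms this count.

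\begin{theorem}[Threshold for the average diffraction]\label{thm:threshold}
Let $P(z)=|z|^2z$, and fix $L>0$ and $\dav\neq0$. There is a set of profiles which is meagre in $L^1$, and whose intersection with $C^r$ is meagre in $C^r$ for each $0\le r\le\infty$, such that for all other profiles the following holds.
\begin{itemize}
\item[(i)] A number $\zeta$ with $|\zeta|=1$ is the multiplier of an exact soliton if and only if $\zeta\notin\Sigma$.
\item[(ii)] No breather travels, that is, $|u(t,x)|$ is periodic in $t$ for every breather $u$.
\item[(iii)] The order $k$ of every breather obeys $k|\dav|L<\pi/2$.
\end{itemize}
In particular, \eqref{eq:NLS} has a breather if and only if $|\dav|L<\pi/2$.
\end{theorem}

\begin{remarks}
(i) Nothing is assumed about the size, shape, or nondegeneracy of the solutions. The exceptional set is also shy, that is, of measure zero in the sense of \cite{HSY}; see Section \ref{sec:threshold}.

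(ii) In part (i), the moment condition of Definition \ref{def:soliton} matters only for the two multipliers $1$ and $e^{-4i\beta}$. For all others it follows from $u(0)\in l^2(\Z)$, see Remark \ref{rem:l2}.

(iii) That resonance with the continuous spectrum destroys periodic solutions is a well-known mechanism. It was established near given solutions by Sigal \cite{Sigal}, and studied by asymptotic methods for dispersion managed fibers in \cite{PY}. Such arguments depend on the nonvanishing of a Fermi golden rule coefficient. Here the corresponding nonvanishing has to be proved at an unknown solution, for a fixed nonlinearity, and with only the function $d_0(t)$ free to vary.

(iv) The theorem does not decide whether a given profile, such as a two-step profile, is exceptional. It also leaves open localized solutions with a more complicated time dependence than \eqref{eq:breather}.
\end{remarks}

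Our last result concerns strong diffraction management, where
\begin{equation}\label{eq:strong}
 d(t)=\dav+\veps^{-1}d_0(t/\veps)
\end{equation}
has the small period $\veps L$. With $D(s)=\int_0^sd_0$, the averaged Hamiltonian is
\[
 H(f)=\frac{\dav}{2}\la f,-\Delta f\ra-\frac1L\int_0^L\sum_{x}V(|T_{D(s)}f(x)|)\,ds .
\]
Let $E_\lambda$ be its infimum over $\|f\|_2^2=\lambda$, and $\calM_\lambda$ the set of minimizers. We use the following result \cite[Theorem 1.2]{CHL}. Under A1--A3 and for $\dav\ge0$, there is a finite $\lambda_{\rm cr}\ge0$, equal to zero in the Kerr case, such that for $\lambda>\lambda_{\rm cr}$ every minimizing sequence is relatively compact up to translations, and every $\varphi\in\calM_\lambda$ satisfies
\begin{equation}\label{eq:CHL}
 \nabla H(\varphi)=\omega(\varphi)\varphi,\qquad \omega(\varphi)<2E_\lambda/\lambda<0 .
\end{equation}

Let $\Phi$ be the flow over one period. An exact soliton $u$ with multiplier $\zeta$ is \emph{spectrally stable} if the spectrum of the complexification of the real linear map $\zeta^{-1}\Phi'(u(0))$ lies on the unit circle.

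\begin{theorem}[Stable solitons of prescribed power]\label{thm:stable}
Assume A1--A3, $\dav\ge0$, and $\lambda>\lambda_{\rm cr}$. For all small $\veps>0$, equation \eqref{eq:NLS} with the diffraction \eqref{eq:strong} has an exponentially decaying, spectrally stable exact soliton $u_\veps$ of power $\lambda$,
\[
 u_\veps(t+\veps L)=e^{-i\veps L\omega_\veps}u_\veps(t).
\]
Moreover, there are $\varphi_\veps\in\calM_\lambda$ with $\|u_\veps(0)-\varphi_\veps\|_2+|\omega_\veps-\omega(\varphi_\veps)|\to0$ as $\veps\to0$.
\end{theorem}

Here $V$ may change sign, and the ground states need not be unique or nondegenerate. We make no claim about nonlinear stability.

The paper proceeds as follows. Section \ref{sec:decay} contains the decay estimates. In Section \ref{sec:existence} we prove Theorem \ref{thm:existence} by a Floquet transformation and the linking theorem of Kryszewski and Szulkin \cite{KS}. Linking methods were applied to autonomous lattices in \cite{AS,Pankov}. The central part is Section \ref{sec:rigidity}. We show there that, if $d$ is nowhere analytic, the intensities of a solution at a typical time are rationally independent up to reflection symmetry, and that a solution of the linearized equation can therefore be detected through the kinetic energy alone. In Section \ref{sec:threshold} this gives the transversality needed for Theorem \ref{thm:threshold}. Theorem \ref{thm:stable} is proved in Section \ref{sec:stable}. Appendix \ref{sec:optics} relates the results to waveguide experiments.

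Scalar products are antilinear in the first argument, and $\Omega(f,h)=\im\la f,h\ra$. For $\nu\in\R$ we let $l^2_\nu=\{f:\,e^{\nu|x|}f\in l^2\}$.

\section{Decay estimates}\label{sec:decay}

\subsection{Multipliers in a gap}
We begin in a more general setting. Let $\Lambda$ be the product of $\Z^n$ and a finite set, with $|x|$ and $|x-y|$ referring to the $\Z^n$ components. Let $A(t)$ be self-adjoint operators on $l^2(\Lambda)$ which commute with the translations of $\Z^n$. We assume that the matrix elements $\la\delta_x,A(t)\delta_y\ra$ are $L$-periodic, locally integrable, and zero when $|x-y|$ exceeds a fixed number. We consider, under A1,
\begin{equation}\label{eq:general}
 i\partial_tu=A(t)u-P(u),
\end{equation}
and let $U(t)$ be the solution of $i\partial_tU=A(t)U$, $U(0)=1$.

Over a bounded time interval, the propagator of $A(t)$ plus a bounded potential has a kernel bounded by $Ce^{-|x-y|}$. This follows from Gronwall's inequality after conjugation with exponential weights. A solution $u$ of \eqref{eq:general} is bounded and solves such a linear equation. Hence, for fixed $\ell>0$,
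\begin{equation}\label{eq:h}
 h(x):=\sup_{0\le t\le \ell}|u(t,x)|\lesssim\sum_ye^{-|x-y|}|u(0,y)|,
\end{equation}
and Duhamel's formula gives
\begin{equation}\label{eq:r}
 u(\ell)=U(\ell)u(0)+r,\qquad |r(x)|\lesssim\sum_ye^{-|x-y|}h(y)^{\gamma_1-1}.
\end{equation}
In Fourier space, $U(L)$ is multiplication by a real analytic matrix function. So is any function of $U(L)$ which is holomorphic near $\sigma(U(L))$, and therefore its kernel decays exponentially.

\begin{proposition}\label{prop:decay-gap}
An $l^2$ solution of \eqref{eq:general} with $u(L)=\zeta u(0)$ and $\zeta\notin\sigma(U(L))$ decays exponentially.
\end{proposition}

\begin{proof}
Take $\ell=L$. Since $u(0)=(\zeta-U(L))^{-1}r$, there is $\nu>0$ with
$h(x)\lesssim\sum_ye^{-2\nu|x-y|}h(y)^{\gamma_1-1}$.
The finite numbers $M_N=\sup_xe^{\nu\min(|x|,N)}h(x)$ thus satisfy
\[
 M_N\le C_R+CM_N\sup_{|y|>R}h(y)^{\gamma_1-2},
\]
with $C_R$ independent of $N$, and $C$ independent of $R$ and $N$. For large $R$ the last term can be absorbed. Now let $N\to\infty$.
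\end{proof}

\subsection{Arbitrary breathers}

\begin{proposition}\label{prop:decay-all}
If $P(z)=|z|^2z$ and $\dav\ne0$, every breather of \eqref{eq:NLS} decays exponentially.
\end{proposition}

\begin{proof}
If $g$ in \eqref{eq:breather} contains a reflection, we replace $(k,g)$ by $(2k,g^2)$. So let $gf=\zeta f(\cdot-p)$. With $f=u(0)$ and $\ell=kL$, \eqref{eq:r} reads $(g-T_{k\beta})f=r$. Under $\hat f(z)=\sum_xf(x)z^x$, the operator $g-T_{k\beta}$ becomes multiplication by
\[
 m(z)=\zeta z^p-e^{ik\beta(z+z^{-1}-2)} .
\]
The second and third derivatives of $2k\beta\cos\xi-p\xi$ have no common zero. Hence $m$ has finitely many zeros on the unit circle, each of order at most three.

Choose $0<\nu<1/2$ such that $m\ne0$ for $1<|z|\le e^{2\nu}$, and let $\sum_xG(x)z^x$ be the Laurent series of $1/m$ in this annulus. Subtracting the principal parts at the poles on the unit circle shows $|G|\lesssim G_0$, where
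\[
 G_0(x)=e^{-2\nu x}\ \text{ for }x\ge0,\qquad G_0(x)=(1+|x|)^2\ \text{ for }x<0 .
\]
By the moment condition, \eqref{eq:h}, and \eqref{eq:r}, both $h^2$ and $|r|$ are summable with the weight $(1+|x|)^2$. So $G*r$ is polynomially bounded and tends to zero as $x\to+\infty$. The difference $f-G*r$ is annihilated by $g-T_{k\beta}$. Its Fourier transform thus has finite support, and it is a finite sum of polynomials times plane waves. Since it tends to zero at $+\infty$, it vanishes.

Now \eqref{eq:h}, \eqref{eq:r}, and $G_0*e^{-|\cdot|}\lesssim G_0$ give $h\lesssim G_0*h^3$. For $x,y\ge0$ one has
$G_0(x-y)e^{\nu\min(x,N)}\le(1+y)^2e^{\nu\min(y,N)}$.
Hence, for $R\geq 0$, the numbers $M_N=\sup_{x\ge R}e^{\nu\min(x,N)}h(x)$ obey
\[
 M_N\le C_R+CM_N\sum_{y\ge R}(1+y)^2h(y)^2 .
\]
As before, this proves exponential decay at $+\infty$. For $-\infty$ we reflect $u$.
\end{proof}

\begin{remark}\label{rem:l2}
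If $k=1$ and $g=\zeta\notin\{1,e^{-4i\beta}\}$, the zeros of $m$ on the unit circle are simple. Then $G$ is bounded, and the proof needs only $u(0)\in l^2(\Z)$.
\end{remark}

\section{Existence in the spectral gaps}\label{sec:existence}

Theorem \ref{thm:existence} is the case $A(t)=-d(t)\Delta$ of

\begin{theorem}[Floquet gap solitons]\label{thm:gap}
Assume A1--A3 and $V\ge0$. For every $\zeta\notin\sigma(U(L))$ with $|\zeta|=1$, equation \eqref{eq:general} has an exponentially decaying solution $u\ne0$ with $u(t+L)=\zeta u(t)$.
\end{theorem}

By complex conjugation, the same holds with $-P$ in place of $P$. We need the following result of Kryszewski and Szulkin \cite{KS}, see also \cite[Chapter 6]{Willem}.

\begin{lemma}[Generalized linking theorem]\label{lem:KS}
Let $\calE=\calE^+\oplus\calE^-$ be an orthogonal splitting of a separable real Hilbert space, and
$J(v)=\frac12\|v^+\|^2-\frac12\|v^-\|^2-\mathcal N(v)$.
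Let $\mathcal N\ge0$ be $C^1$ and weakly sequentially lower semicontinuous, with weakly sequentially continuous derivative. Suppose that $J\ge b>0$ on the sphere of radius $r$ in $\calE^+$, and that $J\le0$ on the relative boundary of
$\{v\in\calE^-\oplus[0,\infty)e:\|v\|\le R\}$
for some $R>r$ and some unit vector $e\in\calE^+$. Then there are $v_j\in\calE$ with $J'(v_j)\to0$ and $J(v_j)\to c\in[b,\infty)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
\emph{Step 1: The functional.} Since $\zeta\notin\sigma(U(L))$, a branch of the logarithm gives $\zeta^{-1}U(L)=e^{-iLB}$, where $B$ is self-adjoint with spectrum in a compact subset of $(0,2\pi/L)$. For $0\le t\le L$, the unitary operators $Q(t)=U(t)e^{itB}$ commute with translations and have uniformly exponentially decaying kernels. Also $Q(0)=1$ and $Q(L)=\zeta$. Thus $u=Qv$ solves \eqref{eq:general} with $u(L)=\zeta u(0)$ if and only if $v(L)=v(0)$ and
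\begin{equation}\label{eq:K}
 Kv=Q^{-1}P(Qv),\qquad K=-i\partial_t+B .
\end{equation}
On the $l$-th Fourier mode in time, $K$ acts as $2\pi l/L+B$. This is positive for $l\ge0$ and negative for $l<0$, with modulus comparable to $1+|l|$. So
$\|v\|=\||K|^{1/2}v\|_{L^2}$
is an equivalent norm on $\calE=H^{1/2}(\R/L\Z;l^2(\Lambda))$. Let $\calE^\pm$ be the positive and negative subspaces of $K$, and define $J$ by
\[
 \mathcal N(v)=\int_0^L\sum_xV(|(Qv)(t,x)|)\,dt .
\]
The space $\calE$ embeds in $L^q(0,L;l^2)$ for all $q<\infty$, and $\|P(f)\|_2\lesssim\|f\|_2^{\gamma_1-1}+\|f\|_2^{\gamma_2-1}$. Hence $\mathcal N$ is $C^1$, $\mathcal N(v)=o(\|v\|^2)$ as $v\to0$, and critical points of $J$ are $H^1$ solutions of \eqref{eq:K}.

If $v_j\rightharpoonup v$, the compact Sobolev embedding and the decay of the kernel of $Q$ give $(Qv_j)(\cdot,x)\to(Qv)(\cdot,x)$ in every $L^q(0,L)$, $q<\infty$, for each $x$. By Fatou's lemma, $\mathcal N$ is weakly sequentially lower semicontinuous. Since $P(Qv_j)$ is bounded in $L^2(0,L;l^2)$, we also get $\mathcal N'(v_j)\rightharpoonup\mathcal N'(v)$.

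\emph{Step 2: The geometry.} The condition on a small sphere follows from Step 1, and $J\le0$ on $\calE^-$. Fix a unit vector $e\in\calE^+$, and suppose that $v_j\in\calE^-\oplus[0,\infty)e$ with $\|v_j\|\to\infty$ and $J(v_j)>0$. The $e$-component of $v_j/\|v_j\|$ is then at least $2^{-1/2}$, so a subsequence has a nonzero weak limit. Along a further subsequence, $|Qv_j|/\|v_j\|$ has a positive limit on a set of positive measure in $(0,L)\times\Lambda$. By A2 and A3, $V(a)\ge V(a_0)(a/a_0)^{\gamma_0}$ for $a\ge a_0$. Fatou's lemma gives $\mathcal N(v_j)/\|v_j\|^2\to\infty$, contradicting $J(v_j)>0$. So Lemma \ref{lem:KS} applies.

\emph{Step 3: A nonzero critical point.} Let $v_j$ be the sequence from Lemma \ref{lem:KS}, $u_j=Qv_j$, and $I_j=\int_0^L\sum_xV'(|u_j|)|u_j|\,dt$. By A2 and $V\ge0$,
\begin{equation}\label{eq:Ij}
 \Big(\frac12-\frac1{\gamma_0}\Big)I_j\le J(v_j)-\frac12J'(v_j)v_j\le\frac12I_j .
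\end{equation}
In particular $I_j\lesssim1+\|v_j\|$. As $V'\ge0$, A1 gives $V'(a)^2\lesssim V'(a)a$ for $a\le1$ and $V'(a)^{\gamma_2/(\gamma_2-1)}\lesssim V'(a)a$ for $a\ge1$. Testing $J'(v_j)$ with $v_j^+-v_j^-$ and using H\"older's inequality, we find
\[
 \|v_j\|\lesssim1+I_j^{1/2}+I_j^{1-1/\gamma_2}.
\]
So $v_j$ is bounded, and \eqref{eq:Ij} shows $\liminf I_j\ge2c>0$.

On the other hand, $Q(t)$ is uniformly bounded on every $l^q$, and for $q=\gamma_1,\gamma_2$
\[
 \sum_x\|v_j(\cdot,x)\|_{L^q}^q\lesssim\sup_x\|v_j(\cdot,x)\|_{L^{\gamma_2}}^{q-2}\sum_x\|v_j(\cdot,x)\|_{H^{1/2}}^2 .
\]
Hence $\sup_x\|v_j(\cdot,x)\|_{L^{\gamma_2}}$ stays away from zero. After translations, a subsequence of $v_j$ has a weak limit $v\ne0$, and $J'(v)=0$ by Step 1. The solution $u=Qv$ decays exponentially by Proposition \ref{prop:decay-gap}.
\end{proof}

\section{Rigidity for nowhere analytic profiles}\label{sec:rigidity}

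In this section and the next, $P(z)=|z|^2z$. The linearization of \eqref{eq:NLS} at $u$ is
\begin{equation}\label{eq:lin}
 \partial_tw=id(t)\Delta w+i|u|^2w+2i\re(\ol uw)u .
\end{equation}
It always has the solution $w=iu$. We call $d$ \emph{nowhere analytic} if there is no open interval on which it agrees almost everywhere with a real analytic function.

Two functions on $\Z$ are \emph{equivalent} if a symmetry maps one to the other. A \emph{mirror symmetry} of $f$, with center $c/2$, is an identity $f(c-x)=\kappa f(x)$ with $c\in\Z$ and $\kappa=\pm1$. A nonzero $f\in l^2(\Z)$ has at most one, because two different reflections generate a translation. Equivalence and mirror symmetries are preserved by the flow. The aim of this section is

\begin{proposition}[Observability]\label{prop:observe}
Let $d$ be nowhere analytic and $\nu>0$. Let $u^1,\dots,u^k$ be nonzero, pairwise inequivalent solutions of \eqref{eq:NLS} in $l^2_\nu$. Let $w^j$ solve the linearized equation at $u^j$ in $l^2_{-\nu}$ and have the mirror symmetry of $u^j$, if there is one. If
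\[
 \sum_{j=1}^k\re\la w^j(t),\Delta u^j(t)\ra
\]
is constant in $t$, then $w^j=ia_ju^j$ with constants $a_j\in\R$.
\end{proposition}

\subsection{Separating diffraction and nonlinearity}
The first step shows that an identity along one solution survives when the linear and the nonlinear flow are applied separately. The idea that a single generic input reveals as much as all inputs together comes from control theory, see Sussmann \cite{Sussmann}.

\begin{lemma}\label{lem:separate}
Let $Z_1,Z_2$ be continuous polynomial vector fields with global flows on a real Banach space. Let $d$ be nowhere analytic and $\dot q=d(t)Z_1(q)+Z_2(q)$. If a continuous polynomial $F$ satisfies $F(q(t))=0$ on an open interval $I$, then
\[
 F\big(e^{sZ_1}e^{\tau Z_2}q(t)\big)=0\quad\text{for all }s,\tau\in\R,\ t\in I .
\]
\end{lemma}

\begin{proof}
We may take $F$ real. Differentiation gives $d(t)Z_1F(q)+Z_2F(q)=0$ almost everywhere on $I$. Suppose that $Z_1F(q(t_1))\ne0$ for some $t_1\in I$. Near $t_1$ we then have $d=-(Z_2F/Z_1F)(q)$ almost everywhere, so $q$ solves an autonomous analytic differential equation. Thus $q$ and $d$ are analytic near $t_1$, a contradiction. Hence $Z_1F$, and then also $Z_2F$, vanishes along $q$ on $I$. By induction, so do all $Z_2^bZ_1^aF$. These are the derivatives at the origin of the real analytic function of $(s,\tau)$ in the statement.
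\end{proof}

We regard $k$ functions on $\Z$ as one function $f$ on $\Gamma=\Z\times\{1,\dots,k\}$. The operators $\Delta$, $T_s$ and the shifts $x\mapsto x+j$ act within each copy of $\Z$. Let $N_\tau f=e^{i\tau|f|^2}f$.

\begin{definition}
A function $f\in l^2(\Gamma)$ is \emph{persistent} if every polynomial with integer coefficients in finitely many of the variables $f(x),\ol{f(x)}$ which vanishes at $f$ also vanishes at $T_sN_\tau f$ for all $s,\tau\in\R$.
\end{definition}

\begin{lemma}\label{lem:persistent}
If $d$ is nowhere analytic and $u^1,\dots,u^k$ solve \eqref{eq:NLS}, then $u(t_0)=(u^1(t_0),\dots,u^k(t_0))$ is persistent for some $t_0$.
\end{lemma}

\begin{proof}
For each of the countably many polynomials $F$, the boundary of the closed set $\{t:F(u(t))=0\}$ is nowhere dense. By Baire's theorem, some $t_0$ lies in none of these boundaries. Then $F(u(t_0))=0$ implies $F(u(t))=0$ near $t_0$, and Lemma \ref{lem:separate} applies.
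\end{proof}

\subsection{The intensities of a persistent function}
For $f\in l^2(\Gamma)$ let $\rho_x=|f(x)|^2$. By a \emph{level set} we mean a nonempty set $C=\{x\in\Gamma:\rho_x=\rho_C\}$ with $\rho_C>0$. Level sets are finite, and the numbers $\rho_C$ accumulate only at zero. With $f_C=\mathbf 1_Cf$ we have
\begin{equation}\label{eq:Ntau}
 N_\tau f=\sum_Ce^{i\tau\rho_C}f_C .
\end{equation}
Let $x^*$ be the mirror image of $x$ if $f$ has a mirror symmetry on the copy containing $x$, and $x^*=x$ otherwise.

\begin{proposition}[Rigidity]\label{prop:rigidity}
Let $f\in l^2(\Gamma)$ be persistent, with nonzero and pairwise inequivalent components. Then
\begin{itemize}
\item[(i)] $f(x)=0$ only if $f$ is odd about $x$ on the copy containing $x$,
\item[(ii)] every level set has the form $\{x,x^*\}$,
\item[(iii)] the numbers $\rho_C$ are linearly independent over $\Q$.
\end{itemize}
\end{proposition}

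\begin{proof}
We use two elementary facts. First, if an absolutely convergent sum $\sum_jb_je^{i\theta_j\tau}$ with distinct real $\theta_j$ tends to zero as $\tau\to\infty$, then all $b_j$ vanish, as one sees by taking mean values. Second, for $\phi\in l^2(\Z)$,
\begin{equation}\label{eq:spectral}
 T_s\phi(0)=\frac1{\pi}\int_0^\pi e^{-is(2-2\cos\xi)}\sum_j\phi(j)\cos(j\xi)\,d\xi .
\end{equation}
So $T_s\phi(0)$ vanishes for all $s$ exactly when $\phi$ is odd. If $\phi$ has finite support and is not odd, then $s\mapsto T_s\phi(0)$ is the Fourier transform of a measure whose support is all of $[0,4]$.

\emph{Step 1: Zeros.} If $f(x)=0$, then $T_sf(x)=0$ for all $s$, which proves (i). In particular, $f$ has at most one zero on each copy. We claim also:
\begin{equation}\label{eq:many}
 \text{if }f(x)\ne0,\text{ then }T_sf_C(x)\not\equiv0\text{ for infinitely many }C .
\end{equation}
Otherwise all but finitely many $f_C$ are odd about $x$, so $e_j=f(x+j)+f(x-j)$ vanishes for large $j$. By persistence, the relation $e_j=0$ holds for $\Delta f$ whenever it holds for $f$, and this gives $e_{j-1}+e_{j+1}=0$. Downward induction yields $2f(x)=e_0=0$, a contradiction.

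\emph{Step 2: Linear relations between intensities.} Let $c:\Gamma\to\Q$ have finite support and $\sum_xc_x\rho_x=0$. We claim that for each $C$
\begin{equation}\label{eq:far}
 \la T_sf_C,c\,T_sf_{C'}\ra\equiv0\quad\text{for all but finitely many }C' .
\end{equation}
Persistence and \eqref{eq:Ntau} give
\[
 \sum_{C_1,C_2}e^{-i\tau(\rho_{C_1}-\rho_{C_2})}\la T_sf_{C_1},c\,T_sf_{C_2}\ra=0 ,
\]
and the sum converges absolutely because the kernel of $T_s$ is summable. So it suffices to show that, for all but finitely many $C'$, the equation $\rho_{C_1}-\rho_{C_2}=\rho_C-\rho_{C'}$ forces $C_1=C$, and hence $C_2=C'$. Suppose there are solutions with $C_1\ne C$ for infinitely many $C'$. Eventually $\rho_{C_1}>\rho_C/2$, so along a subsequence $C_1$ is fixed. The numbers $\rho_{C_2}$ are then distinct and converge to $\rho_{C_1}-\rho_C\ne0$, which is impossible.

\emph{Step 3: Two sites in one level set.} Let $x\ne x'$ lie in the same level set $C_0$. Put $\alpha_C(s)=T_sf_C(x)$ and $\tilde\alpha_C(s)=T_sf_C(x')$. Given $C$, we use \eqref{eq:many}, and \eqref{eq:far} with $c=\delta_x-\delta_{x'}$, to find $C'$ with $\alpha_{C'}\not\equiv0$ and
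\[
 \ol{\alpha_C}\,\alpha_{C'}=\ol{\tilde\alpha_C}\,\tilde\alpha_{C'},\qquad
 \ol{\alpha_{C_0}}\,\alpha_{C'}=\ol{\tilde\alpha_{C_0}}\,\tilde\alpha_{C'} .
\]
Eliminating $\tilde\alpha_{C'}$ and using analyticity in $s$ gives $\alpha_C\tilde\alpha_{C_0}=\tilde\alpha_C\alpha_{C_0}$. Differentiating at $s=0$, we obtain
\begin{equation}\label{eq:equitable}
 \frac{\Delta f_C(x)}{f(x)}=\frac{\Delta f_C(x')}{f(x')}\quad\text{for all }C\ne C_0 .
\end{equation}
For $y\in C_0$ let $\mu(y)=(f_{C_0}(y-1)+f_{C_0}(y+1))/f(y)$. Summing \eqref{eq:equitable} over $C$ shows
\begin{equation}\label{eq:m}
 m:=\frac{\Delta f(x')}{f(x')}-\frac{\Delta f(x)}{f(x)}=\mu(x')-\mu(x).
\end{equation}
Differentiating $|T_sf(x)|^2=|T_sf(x')|^2$ at $s=0$ shows that $m$ is real.

\emph{Step 4: $m$ is an integer.} It suffices to prove $\mu\in\{0,\pm1\}$. At isolated points of $C_0$ we have $\mu=0$. Let $[a,b]$, $a<b$, be a maximal interval of consecutive sites in $C_0$. If $b>a+1$, then $\Delta f_C(a+1)=0$ for all $C\ne C_0$. By \eqref{eq:equitable} the same is true at $a$ and $b$, so $f(a-1)=f(b+1)=0$, contrary to Step 1. Thus $b=a+1$, and $\mu(a)=f(b)/f(a)$ and $\mu(b)$ are conjugate numbers of modulus one. Their difference is real by Step 3, so they equal $\pm1$.

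\emph{Step 5: The ratio is constant.} Since $m\in\Z$, persistence applies to \eqref{eq:m}. So $v=T_sN_\tau f$ satisfies
\[
 v(x)\Delta v(x')-v(x')\Delta v(x)=m\,v(x)v(x') .
\]
Let $\kappa=f(x')/f(x)$. As $\partial_sv=i\Delta v$, we get $v(x')=\kappa e^{ims}v(x)$, first for small $s$ and then, by analyticity, for all $s$. Comparing coefficients in $\tau$ gives $\tilde\alpha_C=\kappa e^{ims}\alpha_C$ for every $C$. Both $\alpha_{C_0}$ and $\tilde\alpha_{C_0}$ are Fourier transforms of measures with support $[0,4]$, so $m=0$. We conclude that
\begin{equation}\label{eq:odd}
 j\mapsto f_C(x'+j)-\kappa f_C(x+j)\quad\text{is odd for every }C .
\end{equation}

\emph{Step 6: Proof of} (ii). Suppose first that $x<x'$ lie in the same copy, and restrict all functions to it. Let $a\le b$ be the extreme points of a level set $C$ in this copy. The support of the function in \eqref{eq:odd} has the extreme points $a-x'$ and $b-x$, where the values are $f(a)$ and $-\kappa f(b)$. Hence
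\[
 a+b=x+x',\qquad f(a)=\kappa f(b).
\]
The first identity holds for any two distinct points $x,x'$ of a common level set in this copy, in particular of $C$ itself. So $C$ has no points between $a$ and $b$. For $C=C_0$, the second identity gives $\kappa^2=1$. It follows that $f(x+x'-y)=\kappa f(y)$ for all $y$. Thus $f$ has a mirror symmetry on this copy, and $x'=x^*$.

Suppose now that $x$ and $x'$ lie in different copies. By \eqref{eq:many} and \eqref{eq:odd}, infinitely many level sets meet both copies. So we may choose $x,x'$ at distance at least two from the centers of any mirror symmetries. Then $x-1,x,x+1$ lie in three different level sets, and so do $x'-1,x',x'+1$. Applying \eqref{eq:equitable} to the level set of $x'+1$ gives $f(x'+1)=\kappa f(x+\iota)$ for some $\iota=\pm1$. Use \eqref{eq:odd} for the two pairs $(x,x')$ and $(x+\iota,x'+1)$, and sum over $C$. This shows that the $l^2$ function
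$j\mapsto f(x'+j)-\kappa f(x+\iota j)$
is odd about both $0$ and $1$, hence zero. The two components are then equivalent, contrary to our assumption.

\emph{Step 7: Proof of} (iii). A nontrivial rational relation can be written as $\sum_xc_x\rho_x=0$, where $c\ne0$ has finite support, is constant on level sets, and vanishes where $f$ does. Choose a copy on which $c\neq0$, and let $b$ be the rightmost point of $\supp c$ in it. For large $n$, let $C$ and $C'$ be the level sets of $b$ and $b+n$. By (ii) they lie in this copy. Each point of $\supp c$ in this copy has distance at least $n$ from $C'$, with equality only on $C$. Since
\[
 \la\delta_x,T_s\delta_y\ra=\frac{(is)^{|x-y|}}{|x-y|!}+O(s^{|x-y|+1}),
\]
and since mirror images contribute equally,
\[
 \la T_sf_C,c\,T_sf_{C'}\ra=|C'|\,c_b\,\ol{f(b)}f(b+n)\frac{(is)^n}{n!}+O(s^{n+1}).
\]
For every large $n$ this does not vanish identically, contradicting \eqref{eq:far}.
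\end{proof}

\subsection{Observability}

\begin{proof}[Proof of Proposition \ref{prop:observe}]
Choose $t_0$ by Lemma \ref{lem:persistent}, and let $f=u(t_0)$ and $z=w(t_0)$, as functions on $\Gamma$. Put $q=2\re(\ol fz)\in l^1(\Gamma)$. We apply Lemma \ref{lem:separate} to the system \eqref{eq:NLS}, \eqref{eq:lin} on $l^2_\nu\times l^2_{-\nu}$. The flow of its nonlinear part is
\[
 (f,z)\mapsto\big(e^{i\tau\rho}f,\ e^{i\tau\rho}(z+i\tau qf)\big).
\]
It leaves $q$ unchanged, and by the lemma it leaves $\re\la z,\Delta f\ra$ unchanged. So the following absolutely convergent sum over ordered pairs of neighbors is independent of $\tau$:
\[
 \sum_{(x,y)}e^{i\tau(\rho_y-\rho_x)}\Big[\ol{z(x)}f(y)+\ol{f(x)}z(y)+i\tau(q_y-q_x)\ol{f(x)}f(y)\Big].
\]
It has the form $A_0(\tau)+\tau A_1(\tau)$ with absolutely convergent exponential sums $A_0,A_1$. Thus $A_1$ tends to zero, so $A_1=0$ and $A_0$ is constant.

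Let $x,y$ be neighbors in different level sets. By Proposition \ref{prop:rigidity}, the frequency $\rho_y-\rho_x$ occurs only for the pairs $(x,y)$ and $(x^*,y^*)$. These give equal terms, because $z$ has the same mirror symmetries as $f$. Therefore
\begin{equation}\label{eq:bond}
 q_x=q_y,\qquad \ol{z(x)}f(y)+\ol{f(x)}z(y)=0 .
\end{equation}
On a copy without mirror symmetry, let $I$ be the whole copy. On a copy with center $c/2$, let $I$ be the half-line $\{x\ge c/2:f(x)\ne0\}$. Then $f$ has no zero in $I$, and \eqref{eq:bond} holds for all neighbors in $I$. So $q$ is constant on $I$, and hence zero. This means $z(x)=ia(x)f(x)$ with real $a(x)$, and the second identity in \eqref{eq:bond} shows that $a$ is constant on $I$. By symmetry, $z=iaf$ on the whole copy. Uniqueness for \eqref{eq:lin} finishes the proof.
\end{proof}

\section{The threshold for the average diffraction}\label{sec:threshold}

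Fix $L>0$ and $\dav\ne0$, and let $\calD$ be the space of profiles with the $L^1(0,L)$ norm. We call a set \emph{thin} if it is closed in $\calD$ and meets every translate of some finite dimensional space $Y\neq\{0\}$ of smooth profiles in a Lebesgue null set. A thin set is nowhere dense in $\calD$, and its intersection with $C^r$ is nowhere dense in $C^r$. A countable union of thin sets is shy in the sense of \cite{HSY}.

Let $u$ be a breather of order $k$, and write $g=\zeta g_0$ in \eqref{eq:breather}, where $g_0$ is a translation or a reflection. If $u$ has a mirror symmetry, $g_0$ must fix its center, so we can and do take $g_0=1$. We call $u$ \emph{resonant} if there is a polynomially bounded $\psi\ne0$ with
\[
 T_{k\beta}\psi=g\psi
\]
which has the mirror symmetry of $u$, if there is one. Theorem \ref{thm:threshold} will follow from

\begin{proposition}\label{prop:generic}
The profiles for which \eqref{eq:NLS} has a resonant breather lie in a countable union of thin sets.
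\end{proposition}

For the proof, consider the following countably many choices: an integer $k\geq1$, a translation or reflection $g_0$, a rational $\nu>0$, and a space $X$. The space is either $l^2_\nu$ or, when $g_0=1$, its subspace with a prescribed mirror symmetry. For each choice let
\[
 F(f,\zeta,d_0)=\zeta^{-1}g_0^{-1}u(kL)-f,\qquad f\in X\setminus\{0\},\ \zeta\in\C\setminus\{0\},\ d_0\in\calD,
\]
where $u$ solves \eqref{eq:NLS} with $u(0)=f$. This is a smooth map with values in $X$, with all spaces regarded as real. At a zero of $F$, conservation of power forces $|\zeta|=1$. We call a zero \emph{overdetermined} if $\partial_fF$ is Fredholm of index at most $-2$ there, and the total derivative of $F$ is onto.

\begin{lemma}\label{lem:transversal}
Let $d$ be nowhere analytic and $u$ a resonant breather. Then $(u(0),\zeta,d_0)$ is an overdetermined zero for one of the above choices.
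\end{lemma}

\begin{proof}
Take $k$, $g=\zeta g_0$, and the mirror symmetry from $u$, and put $f=u(0)$ and $W=g^{-1}T_{k\beta}$. The operator $W^2-1$ is a convolution whose symbol is holomorphic and nonconstant on $\C\setminus\{0\}$. By Proposition \ref{prop:decay-all} we can choose $\nu$ so that $f\in l^2_\nu$ and the symbol has no zeros on $|z|=e^{\pm\nu}$.

The map $f\mapsto\hat f$ identifies $l^2_\nu$ with the Hardy space of the annulus $e^{-\nu}<|z|<e^\nu$. So $W^2-1$ is injective, and its range consists of the functions which vanish, with multiplicity, at the finitely many zeros of the symbol in the annulus. Hence its factor $W-1$ is injective and Fredholm on $l^2_\nu$, and also on the invariant direct summand $X$. The complex linear functional $\la\psi,\cdot\ra$ is nonzero on $X$ and annihilates the range of $W-1$. Thus the real index of $W-1$ on $X$ is at most $-2$. By Duhamel's formula and the decay of $u$, the operator $\partial_fF-(W-1)$ is compact. This proves the claim about the index.

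The range of the total derivative is therefore closed. A real linear functional annihilating it has the form $\Omega(w_0,\cdot)$, where $w_0\in l^2_{-\nu}$ has the mirror symmetry of $u$, if any. We must show that $w_0=0$. Let $w$ solve \eqref{eq:lin} with $w(0)=w_0$. If $h$ solves \eqref{eq:lin} in $X$, then $\Omega(w(t),h(t))$ is constant. Since the functional annihilates the range of $\partial_fF$,
\[
 \Omega(gw_0,h(kL))=\Omega(w_0,h(0))=\Omega(w(kL),h(kL)).
\]
Hence $w(kL)=gw_0$.

The derivative $h$ of $u$ with respect to $d_0$ in the direction $y\in\calD$ solves \eqref{eq:lin} with the additional source $iy(t)\Delta u$ and $h(0)=0$. So $\frac{d}{dt}\Omega(w,h)=y\re\la w,\Delta u\ra$, and
\[
 0=\Omega(w_0,g^{-1}h(kL))=\int_0^Ly(t)\sum_{j=0}^{k-1}\re\la w(t+jL),\Delta u(t+jL)\ra\,dt .
\]
The sum is $L$-periodic and $y$ is an arbitrary function of mean zero, so the sum is constant. The solutions $u(\cdot+jL)$, $0\le j<k$, are pairwise inequivalent, since $k$ is the order of $u$. Proposition \ref{prop:observe} gives $w_0=iaf$ with $a\in\R$. Finally, the range of $\partial_\zeta F$ is $\C f$. Thus $0=\Omega(w_0,f)=-a\|f\|_2^2$, and $w_0=0$.
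\end{proof}

The next lemma is a version of the Sard--Smale argument \cite{Smale}.

\begin{lemma}\label{lem:Sard}
Every overdetermined zero has a neighborhood $\mathcal U$ such that the projection of $\mathcal U\cap F^{-1}(0)$ to $\calD$ is thin.
\end{lemma}

\begin{proof}
Smooth profiles are dense in $\calD$, and $\partial_fF$ has finite dimensional cokernel. So there is a finite dimensional space $Y\ne\{0\}$ of smooth profiles such that the derivative of $F$ is onto when restricted to $X\times\C\times Y$. Let $\Pi$ be a bounded projection onto the kernel of $\partial_fF$ at the given zero. Take for $\mathcal U$ a product of small closed balls. Then the surjectivity and the index persist on an open set containing $\mathcal U$, and in $\mathcal U$
\[
 \|f-\tilde f\|_X\lesssim\|F(f,\zeta,d_0)-F(\tilde f,\zeta,d_0)\|_X+\|\Pi(f-\tilde f)\|_X .
\]
Consider a sequence of zeros in $\mathcal U$ whose profiles converge. Along a subsequence, $\zeta$ and $\Pi f$ converge. Since $F$ is Lipschitz on $\mathcal U$, the estimate shows that $f$ converges too. So the projection is closed.

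Fix $d_1\in\calD$. The zeros near $\mathcal U$ with $d_0\in d_1+Y$ form a smooth manifold of dimension
\[
 \operatorname{ind}\partial_fF+2+\dim Y\le\dim Y .
\]
Its projection to $d_1+Y$ is constant along the curves $\theta\mapsto(e^{i\theta}f,\zeta,d_0)$. The differential of the projection thus always has a kernel, and is never onto. By Sard's theorem the image is a null set.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:generic}]
All spaces involved are separable. For each choice of $(k,g_0,\nu,X)$, the overdetermined zeros are therefore covered by countably many of the neighborhoods from Lemma \ref{lem:Sard}. By Lemma \ref{lem:transversal}, this accounts for all nowhere analytic profiles with a resonant breather.

Any other profile satisfies $|d_0^{(j)}|\le n^{j+1}j!$ on $I$ for all $j$, for some $n\in\N$ and some open interval $I$ with rational endpoints. For fixed $n$ and $I$, these profiles form a closed set, by the Arzel\`a--Ascoli theorem. If $y$ is a smooth profile which is not analytic on $I$, this set meets every line parallel to $y$ at most once. So it is thin.
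\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Take a profile outside the thin sets of Proposition \ref{prop:generic}, and let $u$ be a breather of order $k$, with $g=\zeta g_0$ as above. It is not resonant.

Suppose that $g_0$ is the translation by $p\ne0$. Then $u$ has no mirror symmetry. The symbol of $g^{-1}T_{k\beta}$ maps the unit circle to itself with winding number $\pm p$, so it takes the value $1$. The corresponding plane wave makes $u$ resonant, a contradiction. Hence $g_0$ is the identity or a reflection, and $|u|$ has period $2kL$. This proves (ii).

Suppose next that $\zeta=e^{-ik\beta E}$ for some $E\in[0,4]$. The solutions of $-\Delta\psi=E\psi$ grow at most linearly, and among them are nonzero even and odd functions about any given center. Choose $\psi$ with the mirror symmetry of $u$ if there is one, and with $g_0\psi=\psi$ otherwise. Again $u$ would be resonant. So $\zeta\notin\sigma(T_{k\beta})$. This requires $4k|\beta|<2\pi$, which is (iii). For exact solitons it says $\zeta\notin\Sigma$, and together with Theorem \ref{thm:existence} this proves (i).
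\end{proof}

\section{Stable solitons for strong diffraction management}\label{sec:stable}

We now assume the hypotheses of Theorem \ref{thm:stable}. Equation \eqref{eq:NLS} has no conserved energy which we could minimize. We use instead a generating function of the period map, of the type introduced by Poincar\'e (see \cite{Weinstein}), adapted to the sphere $\Sp=\{f:\|f\|_2^2=\lambda\}$.

\subsection{An exact variational principle}
Let $\ell=\veps L$ be small. All $O$-terms are uniform on $\Sp$. If $u$ solves \eqref{eq:NLS} with the diffraction \eqref{eq:strong} and $u(0)=f$, then $v(t)=T_{-D(t/\veps)}u(t)$ solves $i\dot v=\nabla H_t(v)$, where
\[
 H_t(v)=\frac{\dav}2\la v,-\Delta v\ra-\sum_xV(|T_{D(t/\veps)}v(x)|)
\]
and the gradient refers to $\re\la\cdot,\cdot\ra$. On bounded sets, $\nabla H_t$ and its derivative are bounded uniformly in $t$ and $\veps$. Since $D(L)=0$, the period map is $\Phi(f)=v(\ell)$, and
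\[
 \Phi(f)=f-i\ell\nabla H(f)+O(\ell^2),\qquad\Phi'(f)=1+O(\ell).
\]
Note that $\la v,\nabla H_t(v)\ra$ is real. On $\Sp$ define
\begin{align}
 \vartheta(f)&=\arg\la f,\Phi(f)\ra=-\frac\ell\lambda\la f,\nabla H(f)\ra+O(\ell^2),\label{eq:theta}\\
 \Psi(f)&=e^{-i\vartheta(f)}\Phi(f),\notag\\
 S(f)&=\int_0^\ell\Big(H_t(v)-\frac12\la v,\nabla H_t(v)\ra\Big)dt-\frac\lambda2\vartheta(f).\notag
\end{align}
These maps are $C^1$, and $S$ is translation invariant. On the tangent space $\{h:\re\la f,h\ra=0\}$ we have $\vartheta'(f)=O(\ell)$ and $\Psi'(f)=1+O(\ell)$.

\begin{lemma}\label{lem:S}
We have $S=\ell H+O(\ell^2)$ and, for tangent vectors $h$,
\begin{equation}\label{eq:dS}
 2S'(f)h=\Omega\big(\Psi(f)-f,\ \Psi'(f)h+h\big).
\end{equation}
For small $\ell$, moreover, $\|\Psi(f)-f\|_2\le2\|S'(f)\|$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:theta} and $v(t)=f+O(\ell)$. Let $w$ be the derivative of $v$ in the direction $h$. The derivative of the integrand in $S$ is
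\[
 \tfrac12\re\la i\dot v,w\ra-\tfrac12\re\la v,i\dot w\ra=\tfrac12\tfrac{d}{dt}\Omega(v,w).
\]
Hence
\[
 2S'h=\Omega(\Phi,\Phi'h)-\Omega(f,h)-\lambda\vartheta'h=\Omega(\Psi,\Psi'h)-\Omega(f,h).
\]
Differentiating $\Omega(f,\Psi(f))=0$ gives $\Omega(\Psi,h)=\Omega(f,\Psi'h)$, and \eqref{eq:dS} follows. The identity $\Omega(f,\Psi(f))=0$ also shows that $h=i(\Psi(f)-f)$ is tangent. For this vector, \eqref{eq:dS} gives $S'(f)h=(1+O(\ell))\|h\|_2^2$.
\end{proof}

So a critical point $f$ of $S$ satisfies $\Phi(f)=e^{i\vartheta(f)}f$.

\begin{proposition}\label{prop:min}
For every small $\delta>0$ and all $\ell<\ell_0(\delta)$, the function $S$ attains its minimum on $\Sp$ at a point $f$ with $\operatorname{dist}(f,\calM_\lambda)\le2\delta$ and $e^{i\vartheta(f)}\notin\sigma(T_{\ell\dav})$.
\end{proposition}

\begin{proof}
Ekeland's variational principle \cite{Ekeland} and Lemma \ref{lem:S} give a minimizing sequence $f_n$ for $S$ with $\Psi(f_n)-f_n\to0$ and $H(f_n)\le E_\lambda+O(\ell)$. Minimizing sequences for $H$ are relatively compact up to translations. Hence $\operatorname{dist}(f_n,\calM_\lambda)<\delta$ if $\ell$ is small, and after translations and passage to a subsequence, $\|f_n-\varphi\|_2\le2\delta$ for a fixed $\varphi\in\calM_\lambda$. We may also assume $\vartheta(f_n)\to\vartheta_0$.

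Let $c=|E_\lambda|/\lambda$. By \eqref{eq:CHL} and \eqref{eq:theta}, $c\ell\le\vartheta_0\le O(\ell)$ for small $\delta$ and $\ell$. Since $\dav\ge0$, it follows that
\begin{equation}\label{eq:dist}
 \operatorname{dist}\big(e^{i\vartheta_0},\sigma(T_{\ell\dav})\big)\ge c\ell/2 .
\end{equation}
We also take $\delta$ so small that $P$ has Lipschitz constant at most $c/8$ on $\{|z|\le4\delta\}$.

Let $u_n$ be the solution with $u_n(0)=f_n$. For small $\ell$ and $0\le t\le\ell$,
\[
 \|u_n(t)-T_{D(t/\veps)}\varphi\|_2\le3\delta,\qquad\|u_n(t)-u_m(t)\|_2\le2\|f_n-f_m\|_2 .
\]
The set $\{T_{D(s)}\varphi:0\le s\le L\}$ is compact. So $|u_n(t,x)|\le4\delta$ outside a finite set of sites which does not depend on $n$ or $t$. On that finite set, $u_n$ converges uniformly in $t$ along a subsequence. By Duhamel's formula and \eqref{eq:dist}, as $n,m\to\infty$,
\[
 \frac{c\ell}2\|f_n-f_m\|_2\le\int_0^\ell\|P(u_n)-P(u_m)\|_2\,dt+o(1)\le\frac{c\ell}4\|f_n-f_m\|_2+o(1).
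\]
Thus $f_n$ converges, and its limit has the stated properties.
\end{proof}

\subsection{Spectral stability}

\begin{proposition}\label{prop:spectral}
For small $\ell$ and every minimizer $f$ of $S$, the spectrum of $M=e^{-i\vartheta(f)}\Phi'(f)$ lies on the unit circle.
\end{proposition}

\begin{proof}
The map $M$ preserves $\Omega$. Phase invariance gives $M(if)=if$, and conservation of power gives $\re\la f,Mh\ra=\re\la f,h\ra$. Let $f^\perp$ be the complex orthogonal complement of $f$. Then $M$ is triangular with respect to $\R if\oplus f^\perp\oplus\R f$, with diagonal entries $1$, $M_0$, $1$, where $M_0=1+O(\ell)$. The vector $if$ is $\Omega$-orthogonal to the tangent space, so $M_0$ preserves $\Omega$.

Let $f_s$ be a smooth curve in $\Sp$ with $f_0=f$ and initial velocity $h\in f^\perp$. Since $\Psi(f)=f$ and $\Psi'(f)h-M_0h\in\R if$, formula \eqref{eq:dS} gives
\[
 2\frac d{ds}S(f_s)=s\,\Omega\big((M_0-1)h,(M_0+1)h\big)+o(s).
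\]
By minimality, the coefficient of $s$ is nonnegative. Let $Z=(M_0-1)(M_0+1)^{-1}$. The form $\Omega(Zh,\tilde h)=\re\la iZh,\tilde h\ra$ is symmetric because $M_0$ preserves $\Omega$, and we have just seen that it is nonnegative. So $R=iZ$ is a nonnegative self-adjoint operator on the real Hilbert space $f^\perp$. Apart from zero, $Z=-iR$ has the same spectrum as the skew-adjoint operator $-R^{1/2}iR^{1/2}$. Hence the spectrum of $Z$ is imaginary, and that of $M_0=(1+Z)(1-Z)^{-1}$ lies on the unit circle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Let $u_\veps(0)$ be the minimizer from Proposition \ref{prop:min}, where $\delta$ tends to zero sufficiently slowly as $\veps\to0$. Put $\omega_\veps=-\vartheta(u_\veps(0))/\ell$. Lemma \ref{lem:S} gives $u_\veps(t+\ell)=e^{-i\ell\omega_\veps}u_\veps(t)$. The solution decays exponentially by Proposition \ref{prop:decay-gap} and is spectrally stable by Proposition \ref{prop:spectral}. The convergence follows from Proposition \ref{prop:min}, \eqref{eq:CHL}, and \eqref{eq:theta}.
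\end{proof}

\appendix
\section{Modulated waveguide lattices}\label{sec:optics}

In optics, $t$ is the distance along the waveguides and $x$ labels them. The number $4|\dav|L$ is the phase difference which the two edges of the linear band accumulate over one period of the modulation. For the Kerr nonlinearity, Theorems \ref{thm:existence} and \ref{thm:threshold} say that periodic propagation without radiation is always possible while this difference is less than $2\pi$, and generically impossible once it reaches $2\pi$. In the regime \eqref{eq:strong}, the condition is $\veps|\dav|L<\pi/2$. It is invisible in the averaged equation, which corresponds to $\veps\to0$.

Equation \eqref{eq:general} also contains the two-dimensional driven lattice in which Mukherjee and Rechtsman \cite{MR} observed Floquet solitons. Its tight binding model has two sites per cell and four couplings which are switched on in turn. Solitons of this model were computed numerically, for several multipliers, in \cite{PACK}. Theorem \ref{thm:gap} shows that the infinite lattice has solitons at every quasi-energy in every gap, whatever the coupling strength and the switching function.

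\begin{thebibliography}{99}

\bibitem{AM} M.~J.~Ablowitz and Z.~H.~Musslimani, \emph{Discrete diffraction managed spatial solitons}, Phys. Rev. Lett. \textbf{87} (2001), 254102.

\bibitem{AS} G.~Arioli and A.~Szulkin, \emph{Periodic motions of an infinite lattice of particles: the strongly indefinite case}, Ann. Sci. Math. Qu\'ebec \textbf{22} (1998), 97--119.

\bibitem{CHL} M.-R.~Choi, D.~Hundertmark, and Y.-R.~Lee, \emph{Discrete diffraction managed solitons: Threshold phenomena and rapid decay for general nonlinearities}, arXiv:1602.05755.

\bibitem{ESMA} H.~S.~Eisenberg, Y.~Silberberg, R.~Morandotti, and J.~S.~Aitchison, \emph{Diffraction management}, Phys. Rev. Lett. \textbf{85} (2000), 1863--1866.

\bibitem{Ekeland} I.~Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. \textbf{47} (1974), 324--353.

\bibitem{HL} D.~Hundertmark and Y.-R.~Lee, \emph{Super-exponential decay of diffraction managed solitons}, Comm. Math. Phys. \textbf{309} (2012), 1--21.

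\bibitem{HSY} B.~R.~Hunt, T.~Sauer, and J.~A.~Yorke, \emph{Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces}, Bull. Amer. Math. Soc. \textbf{27} (1992), 217--238.

\bibitem{KS} W.~Kryszewski and A.~Szulkin, \emph{Generalized linking theorem with an application to a semilinear Schr\"odinger equation}, Adv. Differential Equations \textbf{3} (1998), 441--472.

\bibitem{MA} R.~S.~MacKay and S.~Aubry, \emph{Proof of existence of breathers for time-reversible or Hamiltonian networks of weakly coupled oscillators}, Nonlinearity \textbf{7} (1994), 1623--1643.

\bibitem{Moeser} J.~T.~Moeser, \emph{Diffraction managed solitons: asymptotic validity and excitation thresholds}, Nonlinearity \textbf{18} (2005), 2275--2297.

\bibitem{MR} S.~Mukherjee and M.~C.~Rechtsman, \emph{Observation of Floquet solitons in a topological bandgap}, Science \textbf{368} (2020), 856--859.

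\bibitem{Pan05} P.~Panayotaros, \emph{Breather solutions in the diffraction managed NLS equation}, Physica D \textbf{206} (2005), 213--231.

\bibitem{Pan08} P.~Panayotaros, \emph{Invariant tori in the discrete NLS with small amplitude diffraction management}, Physica D \textbf{237} (2008), 829--839.

\bibitem{PanRapid} P.~Panayotaros, \emph{Continuation of breathers in the discrete NLS with rapid parametric forcing}, manuscript, IIMAS--UNAM.

\bibitem{PP} P.~Panayotaros and D.~Pelinovsky, \emph{Periodic oscillations of discrete NLS solitons in the presence of diffraction management}, Nonlinearity \textbf{21} (2008), 1265--1279.

\bibitem{Pankov} A.~Pankov, \emph{Gap solitons in periodic discrete nonlinear Schr\"odinger equations}, Nonlinearity \textbf{19} (2006), 27--40.

\bibitem{PACK} R.~Parker, J.~Cuevas-Maraver, P.~G.~Kevrekidis, and A.~Aceves, \emph{Floquet solitons in square lattices: Existence, stability and dynamics}, arXiv:2112.04972.

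\bibitem{PY} D.~E.~Pelinovsky and J.~Yang, \emph{Parametric resonance and radiative decay of dispersion-managed solitons}, SIAM J. Appl. Math. \textbf{64} (2004), 1360--1382.

\bibitem{Sigal} I.~M.~Sigal, \emph{Non-linear wave and Schr\"odinger equations I. Instability of periodic and quasiperiodic solutions}, Comm. Math. Phys. \textbf{153} (1993), 297--320.

\bibitem{Smale} S.~Smale, \emph{An infinite dimensional version of Sard's theorem}, Amer. J. Math. \textbf{87} (1965), 861--866.

\bibitem{Stan} M.~Stanislavova, \emph{Diffraction managed solitons with zero mean diffraction}, J. Dynam. Differential Equations \textbf{19} (2007), 295--307.

\bibitem{Sussmann} H.~J.~Sussmann, \emph{Single-input observability of continuous-time systems}, Math. Systems Theory \textbf{12} (1979), 371--393.

\bibitem{Weinstein} A.~Weinstein, \emph{The invariance of Poincar\'e's generating function for canonical transformations}, Invent. Math. \textbf{16} (1972), 202--213.

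\bibitem{Willem} M.~Willem, \emph{Minimax Theorems}, Birkh\"auser, Boston, 1996.

\end{thebibliography}

\end{document}
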